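\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\hor}{\mathrm{h}}
\newcommand{\ver}{\mathrm{v}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Termination with an ample divisor on the base]{Termination for log canonical pairs with boundaries containing pull-backs of ample divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\Delta)$ be a projective log canonical pair with a morphism $X\to Z$ such that $K_X+\Delta\sim_\R0/Z$ and $\Delta$ contains the pull-back of an ample divisor. Hu proved that such a pair has a good minimal model or a Mori fibre space. We prove that a Log Minimal Model Program on $K_X+\Delta$ terminates provided that the polarisations of its models, restricted to the generic fibres of $X$ and of its log canonical centres, stay in fixed Mori dream cones. No condition is imposed in the directions coming from $Z$. In particular, every program terminates if $X$ is $\Q$-factorial and these fibres have Picard groups of rank one or finitely generated Cox rings. Every program also terminates for Kawamata log terminal pairs of relative dimension one.
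\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$.

\textbf{From existence to termination.}
We study the following situation.

\smallskip
Setup $(\ast)$: $(X,\Delta=A+B)$ is a projective log canonical (lc) pair with $A,B\ge0$, and $f\colon X\to Z$ is a surjective morphism to a normal projective variety. We assume that $K_X+\Delta\sim_\R0/Z$ and that $A\sim_\R f^*A_Z$ for an ample $\R$-divisor $A_Z$.
\smallskip

Z. Hu \cite[Theorem 1.1]{Hu} showed that $(X,\Delta)$ then has a good minimal model or a Mori fibre space. This extended the theorem of C. Birkar, P. Cascini, C. D. Hacon and J. McKernan \cite{BCHM} on Kawamata log terminal (klt) pairs. Relative versions and versions for generalised pairs followed \cite{HH,TX}, and the existence of minimal models without any positivity assumption has now been announced \cite{OAI}. The natural strengthening of Hu's theorem is therefore that an arbitrary Log Minimal Model Program (LMMP) on $K_X+\Delta$ reaches such a model.

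Building on work of J. Han, L. Qi and Z. Zhuang \cite{HQZ}, K. Hashizume \cite[Theorem 1.1]{Has} proved that every LMMP terminates for a klt pair with $\Delta$ or $K_X+\Delta$ big. Z. Hu and Z. Huang \cite[Theorem 1.1]{HuH} proved the same for lc pairs whose boundary contains an ample divisor, which is the case $f=\mathrm{id}$ of $(\ast)$. They also proved termination with scaling of an ample divisor \cite[Corollary 1.2]{HuH}. For arbitrary programs, these arguments need bigness on $X$ and on each lc centre. In $(\ast)$ this fails, because the fibres may be Calabi--Yau varieties on which both $K_X$ and $\Delta$ are trivial.

Our main result allows such fibres. A \emph{stratum} of $(X,\Delta)$ is $X$ or an lc centre. For a stratum $V$, let $F_V$ be the generic fibre of the morphism from the normalisation of $V$ to $f(V)$. A \emph{Mori dream cone} on $F_V$ is a cone in $\Pic(F_V)_\R$ spanned by finitely many Cartier divisors whose multigraded section ring is finitely generated. For instance, any finite set of semi-ample Cartier divisors spans one.

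Given an LMMP $X=X_0\bir X_1\bir\cdots$, we say that $V$ \emph{survives} on $X_i$ if the first $i$ steps are isomorphisms at its generic point. We call $X_i$ a \emph{nef model} of an $\R$-Cartier divisor $H$ on $X$ if the birational transform $H_{X_i}$ is nef and $X\bir X_i$ is $H$-non-positive.

\begin{thm}\label{t-main}
In Setup $(\ast)$, choose a Mori dream cone $\Pi_V$ on $F_V$ for each stratum $V$. Let $X=X_0\bir X_1\bir\cdots$ be an LMMP on $K_X+\Delta$. Call $X_i$ \emph{directed} if it is a nef model of some $H$ such that $H|_{F_V}$ is big and lies in $\Pi_V$ for every stratum $V$ surviving on $X_i$.

Then only finitely many $X_i$ are directed. If $(X,\Delta)$ is klt, the assumption $K_X+\Delta\sim_\R0/Z$ can be omitted.
\end{thm}

There is no condition at $V$ when $\dim F_V=0$. We do not assume that $X$ is $\Q$-factorial or that $K_X+\Delta$ is pseudo-effective. The LMMP is not over $Z$, and the $X_i$ need not have morphisms to any model of $Z$. By Hu's theorem, a minimal model reached in Setup $(\ast)$ is good.

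\textbf{Arbitrary programs.}
For many fibrations every model is directed.

\begin{cor}\label{c-all}
In Setup $(\ast)$, let $X$ be $\Q$-factorial. Suppose that $N^1(X)_\R$ is spanned by Cartier divisors whose restrictions to each $F_V$ span a vector space contained in a Mori dream cone. Then every LMMP on $K_X+\Delta$ terminates. This applies in each of the following cases:

$\bullet$ each $F_V$ has Picard group of rank at most one or a finitely generated Cox ring;

$\bullet$ $\rho(X)\le\rho(Z)+1$.
\end{cor}

For example, let $Z$ be any smooth projective variety, let $L$ be base point free on $Z$, and let $X\subset Z\times\mathbb P^4$ be a general member of $|L\boxtimes\mathcal O(5)|$. Then every LMMP on $K_X+f^*A_Z$ terminates, although no linear combination of $K_X$ and $f^*A_Z$ is big.

A fibration in curves of genus one need not satisfy the hypothesis of Corollary \ref{c-all}. In the klt case we can use translations instead.

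\begin{thm}\label{t-curves}
In Setup $(\ast)$, suppose that $(X,\Delta)$ is klt and $\dim X\le\dim Z+1$. Then every LMMP on $K_X+\Delta$ terminates.
\end{thm}

\textbf{Scaling modulo the base.}
The next statement holds for every pair in Hu's theorem, whatever the fibres are.

\begin{cor}\label{c-scaling}
In Setup $(\ast)$, let $\mathcal K\subset N^1(X)_\R$ be a compact set of $f$-ample classes. Consider an LMMP on $K_X+\Delta$ in which each $X_i$ is a nef model of a divisor whose class lies in $\mathcal K+f^*N^1(Z)_\R$. Then this LMMP terminates.
\end{cor}

For $f=\mathrm{id}$ and $\mathcal K=\{0\}$ the condition is empty, and we recover the termination statement of \cite[Theorem 1.1]{HuH} for projective pairs. An LMMP with scaling of an ample divisor $C$ uses only the half-line $C+\R_{\ge0}(K_X+\Delta)$, whereas the corollary allows all of $C+f^*N^1(Z)_\R$.

We do not prove that every LMMP terminates in Setup $(\ast)$, and we do not bound the number of steps. The case left open is that of polarisations which leave every Mori dream cone on some $F_V$.

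\textbf{On the proof.}
The special termination of \cite{HuH} reduces the problem to a sequence of small modifications of one klt variety. By a theorem of \cite{Has}, these are finite in number if every divisor has lc threshold bounded away from zero on all of them. Such a bound is clear for divisors coming from $Z$. The new ingredient, in Section \ref{s-tame}, transfers it to horizontal divisors. We expand a section of a polarisation along the fibres and compare it with its coefficients, which are rational functions on the base.

\section{Preliminaries}\label{s-prelim}

Divisors have real coefficients unless they are called Cartier. A \emph{marked model} is a variety together with an identification of its function field with a given field. If $W\bir Y$ is a birational contraction and $D$ is a divisor on $W$, then $D_Y$ denotes its push-forward. Given a contraction $g\colon W\to T$, we write $D=D^\hor+D^\ver$ for the decomposition into horizontal and vertical parts. The letter $C$ denotes positive constants which may change from line to line.

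\medskip
\textbf{Valuations and log discrepancies.}
The letter $\nu$ denotes a valuation $\ord_E$, where $E$ is a prime divisor over the variety in question. For an $\R$-Cartier divisor $D$, the number $\nu(D)$ is the coefficient of $E$ in its pull-back. We write $a(\nu,Y,\Theta)$ for the log discrepancy and put $a(\nu,Y)=a(\nu,Y,0)$.

\begin{lem}\label{l-compare}
\emph{(1)} The log discrepancy functions of two projective klt generalised pairs with the same function field are bounded by constant multiples of each other.

\emph{(2)} Let $Y$ be projective and klt, and let $L$ be $\R$-Cartier. Then $\nu(G)\le C\,a(\nu,Y)$ for all $\nu$ and all $G\in|L|_\R$.
\end{lem}

\begin{proof}
On a log resolution $W$, a crepant boundary has simple normal crossing support and coefficients less than one. So each function in (1) is comparable to $a(\nu,W)$. In (2), the pull-backs of the divisors $G$ to $W$ have a fixed degree, hence bounded multiplicities. Their lc thresholds are therefore bounded away from zero.
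\end{proof}

\textbf{Steps of an LMMP.}
A step is a diagram $X_i\to T_i\leftarrow X_{i+1}$ of birational morphisms. The first contracts one $(K_{X_i}+\Delta_i)$-negative extremal ray. The second is small, and $K_{X_{i+1}}+\Delta_{i+1}$ is ample$/T_i$. By the contraction theorem \cite[Theorem 1.1]{Fuj}, every $\R$-Cartier divisor on $X_i$ is the sum of a multiple of $K_{X_i}+\Delta_i$ and a pull-back from $T_i$. In particular, it stays $\R$-Cartier on $X_{i+1}$.

Let $\widetilde X_i$ be the normalised graph of $X\bir X_1\times\dots\times X_i$, with projections $p$ to $X$ and $q$ to $X_i$. For an $\R$-Cartier divisor $G$ on $X$ put
$$E_i(G)=p^*G-q^*G_{X_i}.$$
Thus $X_i$ is a nef model of $H$ exactly when $H_{X_i}$ is nef and $E_i(H)\ge0$.

\begin{lem}\label{l-E}
\emph{(1)} We have $E_i(K_X+\Delta)\ge0$, and $\Supp E_i(G)\subseteq\Supp E_i(K_X+\Delta)$ for every $G$. These supports do not contain the transform of a stratum surviving on $X_i$.

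\emph{(2)} If $G$ is nef, then $E_i(G)\le0$. In particular, being a nef model of $H$ depends only on the numerical class of $H$.

\emph{(3)} In Setup $(\ast)$ there is $\epsilon>0$ such that
$$p^*A+\epsilon E_i(K_X+\Delta)\le q^*A_{X_i}.$$
\end{lem}

\begin{proof}
Let $R_l\ge0$ be the pull-back of $K_{X_l}+\Delta_l$ minus that of $K_{X_{l+1}}+\Delta_{l+1}$. It vanishes where the step is an isomorphism. We have $E_i(K_X+\Delta)=\sum_{l<i}R_l$, and $E_i(G)$ is a linear combination of the same $R_l$. This gives (1).

If $G$ is nef, then $E_i(G)$ is $q$-exceptional and $q$-nef, so (2) follows from the Negativity Lemma. For (3), apply (2) to $A+\epsilon(K_X+\Delta)$. For small $\epsilon$ this is $\R$-linearly equivalent to the pull-back of an ample divisor on $Z$.
\end{proof}

\textbf{Finiteness of small models.}

\begin{thm}[{\cite[Theorem 1.3]{Has}}]\label{t-Has}
Let $Y$ be a $\Q$-factorial projective variety. Let $\{Y\bir Y_i\}$ be a set of small birational maps to $\Q$-factorial projective varieties which includes the identity. Suppose that for every effective divisor $L$ on $Y$ there is $\alpha>0$ such that $(Y_i,\alpha G_{Y_i})$ is klt for all $G\in|L|_\R$ and all $i$. Then there are only finitely many marked models among the $Y_i$.
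\end{thm}

\textbf{Mori dream cones.}
The next lemma is a form of the chamber decomposition in \cite{HK} and \cite{ELMNP}. For a Cartier divisor $L$, let $\nu(|L|)$ be the minimum of $\nu$ on the linear system $|L|$.

\begin{lem}\label{l-MD}
Let $F$ be a normal projective variety of positive dimension over a field of characteristic zero, and let $\Pi$ be a Mori dream cone on $F$. There are finitely many tuples $(L_1,\dots,L_r)$ of Cartier divisors with the following properties. In each tuple the systems $|L_j|$ are non-empty and, on a model resolving their base loci, the sum of their mobile parts is big. Moreover, for every big $L\in\Pi$ there are a tuple and numbers $t_j>0$ such that:

$\bullet$ $L\sim_\R\sum t_jL_j$;

$\bullet$ if the pull-back of $L$ to a higher model is $\R$-linearly equivalent to $N+E$, with $N$ nef and $E\ge0$, then $\nu(E)\ge\sum t_j\,\nu(|L_j|)$ for every $\nu$.
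\end{lem}

\begin{proof}
Let $G_1,\dots,G_n$ be the divisors defining $\Pi$, and put $G(m)=\sum m_bG_b$ for $m\in\R^n_{\ge0}$. Choose homogeneous generators of the section ring, with degrees $d_a$ and divisors of zeros $D_a$. If $G(m)$ is big, then $m$ lies in the cone $\mathcal C$ spanned by the $d_a$. On $\mathcal C$ define
$$o_\nu(m)=\min\Big\{\sum\lambda_a\,\nu(D_a)\ \Big|\ \lambda_a\ge0,\ \sum\lambda_ad_a=m\Big\}.$$
The domains of linearity of $o_\nu$ are spanned by subsets of the $d_a$. So there is one rational simplicial fan with support $\mathcal C$ on whose cones all the $o_\nu$ are linear.

For rational $m$, the polyhedron over which we minimise has rational vertices and is independent of $\nu$. Hence $o_\nu(m)=\nu(|G(m)|)$ for all $\nu$ once $m$ is sufficiently divisible. If $G(m)$ is big, then $o_\nu(m)$ equals Nakayama's $\sigma_\nu(G(m))$ \cite[Chapter III]{Nak}: first for rational $m$, and then for real $m$ by continuity.

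For each cone of the fan whose relative interior contains a point $m$ with $G(m)$ big, take sufficiently divisible generators $e_j$ and put $L_j=G(e_j)$. By linearity, the sections of $\sum t_jL_j$ for integers $t_j\ge0$ are those of the same combination of the mobile parts. So the sum of the mobile parts is big. Finally,
\[\nu(E)\ge\sigma_\nu(L)=\sum t_j\,\nu(|L_j|).\qedhere\]
\end{proof}

\textbf{On special termination.}
The following proposition collects results of Hu and Huang \cite[Sections 2--4]{HuH}. The results used do not involve ampleness of $A$.

\begin{prop}\label{p-special}
Let $(X,\Delta)$ be a projective lc pair with $\Delta\ge A\ge0$, where $A$ is $\R$-Cartier and its support contains no lc centre. Suppose that $X=X_0\bir X_1\bir\cdots$ is an infinite LMMP on $K_X+\Delta$.

Then there are a stratum $V$ surviving on every $X_i$, an index $i_0$, and for $i\ge i_0$ generically finite surjective morphisms $Y_i\to V_i$ onto the transforms of $V$, such that:

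\emph{(1)} the $Y_i$ are $\Q$-factorial projective klt varieties, related by small birational maps compatible with the maps $V_i\bir V_{i+1}$, and each marked model occurs only finitely often;

\emph{(2)} for $Y=Y_{i_0}$ we have $a(\nu,Y)\le C\,a(\nu,Y_i)$ for all $\nu$ and $i$;

\emph{(3)} there is a divisor $\Theta\ge0$ on $Y$ such that each $(Y_i,\Theta_{Y_i})$ is lc, and every prime divisor of $Y_i$ mapping into $\Supp A_{X_i}$ is a component of $\Theta_{Y_i}$.

If $(X,\Delta)$ is klt, then $V=X$ and $Y_i\to X_i$ is small.
\end{prop}

\begin{proof}
For $i\gg0$, the strata of $(X_i,\Delta_i)$ are the transforms of the strata that survive forever. Among the latter, choose $V$ minimal such that infinitely many steps are not isomorphisms near $V_i$. This is possible since $X$ has this property.

Suppose that $V\ne X$. By \cite[Lemma 3.1, Propositions 3.2 and 4.2(i)]{HuH}, for $i\gg0$ adjunction gives finite covers $S_i\to V_i$ and lc generalised pairs $(S_i,B_i,\mathbf M)$ with the following properties.

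$\bullet$ The nef part $\mathbf M$ is independent of $i$, and $B_i$ is at least the pull-back of $A_{X_i}$.

$\bullet$ The steps induce birational morphisms $S_i\to T_i'\leftarrow S_{i+1}$. The second is small, $B_{i+1}$ is the transform of $B_i$, and the generalised log canonical divisor is anti-ample$/T_i'$ on $S_i$ and ample$/T_i'$ on $S_{i+1}$.

$\bullet$ These diagrams are isomorphisms near the non-klt loci, and infinitely many of them are non-trivial.

If $V=X$, the same properties hold with $S_i=X_i$, $B_i=\Delta_i$ and $\mathbf M=0$.

By \cite[Lemma 2.2]{HuH}, the diagrams lift to $\Q$-factorial dlt modifications $(Y_i,\Theta_i,\mathbf M)$ of the $(S_i,B_i,\mathbf M)$. These are joined by an LMMP whose steps are isomorphisms near $\lfloor\Theta_i\rfloor$, and every non-trivial diagram contributes a step. From some index $i_0$ on, all steps are flips. This proves (1).

The lifted sequence is also an LMMP for the klt generalised pair $(Y_i,\Theta_i-\frac12\lfloor\Theta_i\rfloor,\mathbf M)$, so the log discrepancies of this pair do not decrease with $i$. Since $Y_i$ is $\Q$-factorial, discarding $\mathbf M$ or the boundary does not decrease log discrepancies. Now (2) follows from Lemma \ref{l-compare}(1), and $(Y_i,\Theta_i)$ is lc. Finally, $\Supp\Theta_i$ contains the transform of $B_i$ and all divisors exceptional over $S_i$. So (3) holds with $\Theta=\Theta_{i_0}$.
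\end{proof}

\section{Vertical and horizontal divisors}\label{s-tame}

Setup $(\dagger)$: $Y$ is a $\Q$-factorial projective klt variety, and $Y\bir Y_i$, for $i\in I$, are small birational maps to $\Q$-factorial projective varieties. Writing $a_i(\nu)=a(\nu,Y_i)$, we assume that $a(\nu,Y)\le C\,a_i(\nu)$ for all $\nu$ and $i$.

\begin{defn}
A divisor $D$ on $Y$, or on a resolution of $Y$, is \emph{tame} if there is a constant $C$ such that $|\nu(D_{Y_i})|\le C\,a_i(\nu)$ for all $\nu$ and all $i\in I$.
\end{defn}

For example, $\Theta\ge0$ is tame if every $(Y_i,\Theta_{Y_i})$ is lc.

\begin{lem}\label{l-tame}
\emph{(1)} Tame divisors form a real vector space containing the principal divisors.

\emph{(2)} The components of an effective tame divisor are tame.

\emph{(3)} If some big divisor is tame, then there are only finitely many marked models among the $Y_i$.
\end{lem}

\begin{proof}
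For a fixed non-zero rational function $x$ we have $|\nu(x)|\le C\,a(\nu,Y)$, since $Y$ is $\Q$-factorial and klt. This gives (1). Part (2) holds because the $Y_i$ are $\Q$-factorial.

If a big divisor is tame, then every divisor is tame by (1) and (2). Let $L\ge0$ be a divisor on $Y$ and let $G\in|L|_\R$. Since $G-L$ is a combination of principal divisors, Lemma \ref{l-compare}(2) gives
$$\nu(G_{Y_i})=\nu(L_{Y_i})+\nu(G)-\nu(L)\le C\,a_i(\nu),$$
with $C$ independent of $G$, $\nu$ and $i$. After adding $Y$ to the family, we can apply Theorem \ref{t-Has}.
\end{proof}

The next lemma replaces a rational function by a function on the base. The error depends only on the order of its horizontal poles. Step 3 of the proof is the usual intersection-theoretic argument for inequalities of Izumi type, as in \cite{BFJ}.

\begin{lem}\label{l-coefficient}
Let $g\colon W\to T$ be a contraction from a smooth projective variety, of relative dimension $d\ge1$, and let $P\ge0$ be a very ample Cartier divisor on $W$. There are a vertical divisor $E\ge0$ and non-zero rational functions $x_1,\dots,x_d$ on $W$ with the following property.

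Let $k$ be a positive integer, let $s\in\C(W)^*$ satisfy $(\dv(s)+kP)^\hor\ge0$, and let $\nu$ be a valuation. Then there are $c\in\C(T)^*$ and an integer $l\ge1$ such that
\begin{align}
\tfrac1l\,\nu(c)&\le\nu(s)+k\max_j|\nu(x_j)|,\label{e-val}\\
\tfrac1l\dv_W(c)&\ge\dv(s)^\ver-kE.\label{e-div}
\end{align}
\end{lem}

\begin{proof}
\emph{Step 1}.
Choose general $P_1,\dots,P_d\in|P|$ and functions $x_j$ with $\dv(x_j)=P_j-P$. The set $\Supp P\cap P_1\cap\dots\cap P_d$ has dimension less than $\dim T$. Let $U\subseteq T$ be a non-empty smooth open subset over which this set is empty and $g$ is smooth. Then $g$ and $(1:x_1:\dots:x_d)$ define a finite surjective morphism
$$\pi\colon g^{-1}U\to U\times\mathbb P^d,$$
and $P$ is the pull-back of the hyperplane at infinity.

Put $K=\C(T)$. The characteristic polynomial of $s$ over $K(x_1,\dots,x_d)$ gives a relation
$$s^e+p_1s^{e-1}+\dots+p_e=0.$$
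On the generic fibre, $s$ is a section of $\pi^*\mathcal O(k)$. So $p_l$ is a polynomial of degree at most $lk$ in the $x_j$, with coefficients in $K$. By the relation, there is $l$ with $\nu(p_l)\le l\,\nu(s)$. Some non-zero coefficient $c$ of this $p_l$ satisfies
$$\nu(c)-lk\max_j|\nu(x_j)|\le\nu(p_l).$$
This proves \eqref{e-val}.

\emph{Step 2}.
Let $Q$ be a vertical prime divisor on $W$. The restriction $w$ of $\ord_Q$ to $K$ is a positive multiple of a divisorial valuation. Let $\widetilde w$ be its Gauss extension to $K(x_1,\dots,x_d)$, whose value on a polynomial is the least value of $w$ on the coefficients. Let $w_1,\dots,w_b$ be the extensions of $\widetilde w$ to $\C(W)$. They are again multiples of divisorial valuations. Since $p_l$ is, up to sign, the $l$-th elementary symmetric function of the conjugates of $s$, we have
$$\ord_Q(c)=w(c)\ge\widetilde w(p_l)\ge l\min_jw_j(s).$$
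It is therefore enough to find constants $C_Q\ge0$, independent of $s$ and $k$ and almost all zero, such that
\begin{equation}\label{e-izumi}
w_j(s)\ge\ord_Q(s)-kC_Q\quad\text{for all }j.
\end{equation}
Then \eqref{e-div} holds with $E=\sum C_QQ$.

Suppose that $g(Q)$ meets $U$. Over $U$ the fibres are smooth and connected, so there $Q$ is the pull-back of a prime divisor $Q'\subset U$. Then $\widetilde w$ is the order along $Q'\times\mathbb P^d$, and its only extension is $\ord_Q$. We take $C_Q=0$. Only finitely many $Q$ remain.

\emph{Step 3}.
Fix one of the remaining $Q$, and let $R$ be the valuation ring of $w$. Passing to smooth higher models of $W$ and $T$ and localising, we obtain a regular projective $R$-scheme with connected special fibre $\sum m_aF_a$. We can arrange that each of $\ord_Q,w_1,\dots,w_b$ has the form $\mu\ord_{F_a}/m_a$, where $\mu$ is the value of $w$ on a uniformiser.

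Let $P'$ be the horizontal part of the pull-back of $P$. Put
$$\beta=\min_a\frac{\ord_{F_a}(s)}{m_a},\qquad \beta_a=\ord_{F_a}(s)-\beta m_a\ge0.$$
Then $kP'\equiv D+\sum\beta_aF_a$ over $R$, for an effective horizontal divisor $D$. Fix an ample divisor $L$ and intersect with $F_a\cdot L^{d-1}$. This gives
$$\sum_{a'\ne a}\beta_{a'}\,F_{a'}\cdot F_a\cdot L^{d-1}\le k\,P'\cdot F_a\cdot L^{d-1}-\beta_a\,F_a^2\cdot L^{d-1}.$$
Hence $\beta_{a'}\le C(k+\beta_a)$ whenever $F_{a'}$ meets $F_a$. Some $\beta_a$ is zero and the fibre is connected, so $\beta_a\le Ck$ for all $a$. Thus the numbers $\ord_{F_a}(s)/m_a$ differ from each other by at most $Ck$, which proves \eqref{e-izumi}.
\end{proof}

Fix a resolution $W\to Y$. For a divisor $N$ on $Y_i$, let $N_W$ be obtained by pulling $N$ back to a common resolution and pushing it forward to $W$. Note that $(N_W)_{Y_i}=N$. The point of the next lemma is that the vertical part of $N_W$ may be arbitrarily large.

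\begin{lem}\label{l-horizontal}
In Setup $(\dagger)$, let $g\colon W\to T$ be a contraction with $\dim T<\dim W$, and suppose that every vertical divisor on $W$ is tame. Fix a divisor $P\ge0$ on $W$. Then there is a constant $C$ with the following property. If $i\in I$, $t>0$, and $N$ is a nef divisor on $Y_i$ with $N_W^\hor\le tP$, then
$$\nu\big((N_W^\hor)_{Y_i}\big)\le Ct\,a_i(\nu)\quad\text{for all }\nu.$$
\end{lem}

\begin{proof}
After increasing $P$, we may assume that it is a very ample Cartier divisor, that its support contains all divisors exceptional over $Y$, and that the push-forwards of its components span $N^1(Y)_\R$. They then span every $N^1(Y_i)_\R$. Let $E$ and $x_j$ be given by Lemma \ref{l-coefficient}.

The divisor $N$ is a limit of ample $\Q$-divisors $N'$ supported on $\Supp N\cup\Supp P_{Y_i}$. For $N'$ close to $N$ we have $(N'_W)^\hor\le2tP$. By continuity, we may therefore assume that $N$ is an ample $\Q$-divisor with $N_W^\hor\le2tP$.

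Fix $\nu$. Take $m$ so large and divisible that $|mN|$ is free and $k=\lceil2mt\rceil$ is at most $3mt$. There is a rational function $s$ with
$$\dv_{Y_i}(s)+mN\ge0\qquad\text{and}\qquad\nu(s)=-m\,\nu(N).$$
Then $\dv_W(s)+mN_W\ge0$, so Lemma \ref{l-coefficient} applies to $s$ and $k$. By \eqref{e-div},
$$\tfrac1l\dv_W(c)+mN_W^\ver+kE\ge0.$$
We push this divisor forward to $Y_i$, evaluate $\nu$ on it, and use \eqref{e-val}. We obtain
$$-m\,\nu(N)+k\max_j|\nu(x_j)|+m\,\nu\big((N_W^\ver)_{Y_i}\big)+k\,\nu(E_{Y_i})\ge0.$$
Since $N=(N_W^\hor)_{Y_i}+(N_W^\ver)_{Y_i}$, it follows that
$$\nu\big((N_W^\hor)_{Y_i}\big)\le3t\Big(\max_j|\nu(x_j)|+\nu(E_{Y_i})\Big).$$
The divisors $\dv(x_j)$ and $E$ are fixed and tame, so the lemma follows.
\end{proof}

\begin{prop}\label{p-finite}
In Setup $(\dagger)$, let $\Theta\ge0$ be a tame divisor on $Y$. Let $M_0,\dots,M_r$ be effective semi-ample Cartier divisors on $W$ whose sum is big, and suppose that $M_0$ is tame. Suppose that each $Y_i$ carries a nef divisor $N_i$ with
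\begin{equation}\label{e-N}
(N_i)_W\sim_\R\sum_{j=1}^rt_{ij}M_j-U_i+G_i,
\end{equation}
where

$\bullet$ $t_{ij}>0$ for all $j$;

$\bullet$ $U_i\ge0$ and $\Supp\,(U_i)_Y\subseteq\Supp\Theta$;

$\bullet$ $G_i$ is vertical for the contraction defined by $M_0$.

Then there are only finitely many marked models among the $Y_i$.
\end{prop}

\begin{proof}
Suppose not. After passing to an infinite subset of $I$ and renumbering $M_1,\dots,M_r$, we may assume that the marked models are distinct and that $t_{i1}\ge\dots\ge t_{ir}$ for all $i$. After changing $N_i$ in its $\R$-linear equivalence class, we may also assume that \eqref{e-N} is an equality.

By Lemma \ref{l-tame}(3), it suffices to find a big tame divisor. Suppose that $M_0,\dots,M_{j-1}$ are tame and that their sum is not big. We show that $M_j$ is tame, which completes the proof by induction.

Let $g\colon W\to T$ be the contraction defined by $M_0+\dots+M_{j-1}$. From now on, horizontal and vertical parts refer to $g$. Every vertical prime divisor is a component of an effective divisor linearly equivalent to a multiple of this sum, so it is tame. The divisors $M_0,\dots,M_{j-1}$ and $G_i$ are vertical. Therefore
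$$(N_i)_W^\hor=\sum_{l\ge j}t_{il}M_l^\hor-U_i^\hor\le t_{ij}\sum_{l\ge j}M_l.$$
Lemma \ref{l-horizontal} now gives
\begin{equation}\label{e-bound}
t_{ij}\,\nu\big((M_j^\hor)_{Y_i}\big)\le Ct_{ij}\,a_i(\nu)+\nu\big((U_i^\hor)_{Y_i}\big).
\end{equation}

Let $\Gamma$ be the class of a curve cut out on a general fibre of $g$ by very ample divisors. It is a movable class. It has degree zero on vertical divisors and degree at least one on horizontal prime divisors. Since $(N_i)_W$ is pseudo-effective, we get $U_i^\hor\cdot\Gamma\le Ct_{ij}$. Thus the coefficients of $U_i^\hor$ are at most $Ct_{ij}$, and
$$(U_i^\hor)_{Y_i}\le Ct_{ij}\,\Theta_{Y_i}.$$
As $\Theta$ is tame, dividing \eqref{e-bound} by $t_{ij}$ shows that $M_j^\hor$ is tame. So is $M_j^\ver$, and hence so is $M_j$.
\end{proof}

\section{Directed programs}

\begin{proof}[Proof of Theorem \ref{t-main}]
\emph{Step 1}.
We replace $A$ with the pull-back of a general member of $|A_Z|_\R$ with small coefficients. The lc centres of the new pair are those of $(X,B)$. So they are lc centres of the original pair, and none lies in $\Supp A$. The LMMP is unchanged.

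Suppose that infinitely many $X_i$ are directed. Take $V$, $i_0$, $Y_i$, $Y$ and $\Theta$ from Proposition \ref{p-special}. Let $I$ be the infinite set of indices $i\ge i_0$ for which $X_i$ is directed, and let $H_i$ be a divisor on $X$ as in the definition. Then Setup $(\dagger)$ holds and $\Theta$ is tame. We will verify the hypotheses of Proposition \ref{p-finite} for an infinite subset of $I$. This contradicts Proposition \ref{p-special}(1).

\emph{Step 2}.
If $\dim F_V>0$, we apply Lemma \ref{l-MD} to $\Pi_V$. After shrinking $I$, a single tuple $(L_1,\dots,L_r)$ serves for all $i$, and
$$H_i|_{F_V}\sim_\R\sum_{j=1}^rt_{ij}L_j,\qquad t_{ij}>0.$$
If $\dim F_V=0$, we put $r=0$.

Choose a resolution $W\to Y$ such that the generically finite map $\rho\colon W\bir V$ is a morphism. Horizontal and vertical parts now refer to $W\to f(V)$, whose generic fibre we denote by $W_\eta$.

A basis of $H^0(F_V,L_j)$ consists of rational functions on $V$, and these define a linear system on $W$. After blowing up $W$, we may assume that its mobile part is free. Let $M_j$ be a member of this mobile part. On $W_\eta$ we have
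$$\rho^*L_j\sim M_j+\Phi_j,$$
where $\Phi_j\ge0$ is the fixed part of $\rho^*|L_j|$. We regard $\Phi_j$ as a horizontal divisor on $W$.

Let $M_0$ be the pull-back of a general very ample divisor on $Z$. By Lemma \ref{l-MD}, the morphism defined by $M_0+\dots+M_r$ is generically finite, so this sum is big.

\emph{Step 3}.
Let $N_i$ be a divisor on $Y_i$ representing the pull-back of $(H_i)_{X_i}$. It is nef. Take a common resolution of $W$ and $Y_i$ which has a morphism to $\widetilde X_i$. By Lemma \ref{l-E}(1), the divisor $E_i(H_i)\ge0$ pulls back to an effective divisor on this resolution. Let $D_i$ be the push-forward of the latter to $W$. Then
$$\rho^*H_i\sim_\R(N_i)_W+D_i.$$

We claim that
\begin{equation}\label{e-support}
\Supp\,(\rho^*A+D_i)_Y\subseteq\Supp\Theta.
\end{equation}
By Lemma \ref{l-E}(1) and (3), both $p^*A$ and $E_i(H_i)$ are supported in $q^{-1}(\Supp A_{X_i})$. So each component of $(\rho^*A+D_i)_{Y_i}$ maps into $\Supp A_{X_i}$, and the claim follows from Proposition \ref{p-special}(3).

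This is the only use of the assumption $K_X+\Delta\sim_\R0/Z$. In the klt case it is not needed: $Y_i\to X_i$ is small, so $(D_i)_{Y_i}=0$ and $(\rho^*A)_{Y_i}$ is the transform of $A_{X_i}$.

By \eqref{e-support}, $\rho^*A$ is tame. Since $A_Z$ is ample, $\rho^*A$ is $\R$-linearly equivalent to the sum of a positive multiple of $M_0$ and an effective divisor. Hence $M_0$ is tame.

\emph{Step 4}.
On the normalisation of the transform of $V$ in $\widetilde X_i$, the pull-back of $H_i$ is $\R$-linearly equivalent to the sum of a nef divisor and the restriction of $E_i(H_i)$. We restrict this decomposition to the generic fibre over $f(V)$ and apply Lemma \ref{l-MD}. Since $\rho$ is generically finite, the order along a prime divisor of $W_\eta$ restricts to a positive multiple of a divisorial valuation over $F_V$. The inequality in that lemma therefore gives $D_i^\hor\ge\sum t_{ij}\Phi_j$. Put
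$$U_i=D_i^\hor-\sum_{j=1}^rt_{ij}\Phi_j.$$
Then $0\le U_i\le D_i$, so $\Supp\,(U_i)_Y\subseteq\Supp\Theta$ by \eqref{e-support}. On $W_\eta$ we have
$$(N_i)_W\sim_\R\sum_{j=1}^rt_{ij}M_j-U_i.$$
Thus \eqref{e-N} holds on $W$ for some vertical divisor $G_i$. When $r=0$ all divisors on $W$ are vertical, and the same holds with $U_i=0$. So Proposition \ref{p-finite} applies, and we have reached the contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-scaling}]
The set $\mathcal K$ lies in the cone spanned by the classes of finitely many $f$-ample Cartier divisors $C_1,\dots,C_n$. Their restrictions to $F_V$ are ample, so they span a Mori dream cone $\Pi_V$. By Lemma \ref{l-E}(2), each $X_i$ is a nef model of an $f$-ample divisor $\sum t_jC_j+f^*G$ with $t_j\ge0$. Its restriction to each $F_V$ is ample and lies in $\Pi_V$. So every $X_i$ is directed, and Theorem \ref{t-main} applies.
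\end{proof}

\section{Terminations without scaling}

\begin{proof}[Proof of Corollary \ref{c-all}]
Let $\Pi_V$ be the Mori dream cones in the hypothesis. Given a model $X_i$, choose an ample divisor $N$ on it and put $H=p_*q^*N$. This divisor is $\R$-Cartier because $X$ is $\Q$-factorial. We have $H_{X_i}=N$, and $E_i(H)\ge0$ by the Negativity Lemma. So $X_i$ is a nef model of $H$.

If $V$ survives on $X_i$, then $H|_V$ is big by Lemma \ref{l-E}(1), and hence so is $H|_{F_V}$. By Lemma \ref{l-E}(2), we may replace $H$ with a numerically equivalent combination of the given Cartier divisors. Then $H|_{F_V}\in\Pi_V$. So every $X_i$ is directed, and the LMMP terminates by Theorem \ref{t-main}.

It remains to check the listed cases. If $F_V$ has a finitely generated Cox ring, then $\Pic(F_V)_\R$ is itself a Mori dream cone. The line through an ample class is also a Mori dream cone, which covers Picard rank one. If $\rho(X)\le\rho(Z)+1$, then $N^1(X)_\R$ is spanned by one ample Cartier divisor together with pull-backs from $Z$. Their restrictions to $F_V$ lie on such a line.
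\end{proof}

In the last proof we move the polarisations by translations of the generic fibre. This device goes back to work on the cone conjecture for elliptic fibrations \cite{Kaw}.

\begin{proof}[Proof of Theorem \ref{t-curves}]
\emph{Step 1}.
An infinite LMMP lifts to a small $\Q$-factorialisation \cite[Lemma 2.2]{HuH}, so we may assume that $X$ is $\Q$-factorial. We may also assume that $f$ is a contraction and that $A=f^*A_Z$ with $A_Z\ge0$. If the generic fibre $F$ is a point or a curve of genus zero, Corollary \ref{c-all} applies. Otherwise $F$ has genus one and $\Delta$ is vertical.

Suppose that $X=X_0\bir X_1\bir\cdots$ is an infinite LMMP. If $X\bir X_i$ contracts a horizontal divisor, then this divisor appears in $E_i(K_X+\Delta)$. A horizontal prime divisor is big over $Z$, so Lemma \ref{l-E}(3) shows that $A_{X_i}$ is big. Then $\Delta_i$ is big, and the LMMP terminates by \cite[Theorem 1.1]{Has}. Hence all the contracted divisors are vertical.

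\emph{Step 2}.
Let $\omega$ be the product of a generator of $H^0(F,\omega_F)$ and a rational form of top degree on $Z$, and take $K_X=\dv(\omega)$. The divisor $K_X+\Delta$ is vertical and $\R$-linearly trivial over $Z$, so it equals $f^*D$ for some $\R$-Cartier divisor $D$. Therefore
$$a(\nu,X,\Delta)=1+\nu(\omega)-\nu(f^*D),$$
where $\nu(\omega)$ is the order of vanishing of the form $\omega$.

Translation by an element of $\Pic^0(F)$ is a birational self-map of $X$ over $Z$ which fixes $\omega$. So it preserves log discrepancies. By \cite[Corollary 1.4.3]{BCHM}, there is a $\Q$-factorial crepant model $(X',\Delta')\to(X,\Delta)$ whose prime divisors are exactly the valuations of log discrepancy at most one. Translations act on $X'$ as isomorphisms in codimension one, and they preserve $\Delta'$.

\emph{Step 3}.
Choose finitely many Cartier divisors spanning $N^1(X')_\R$. Let $\Lambda\subseteq\Pic(F)$ be the group generated by their restrictions, and let $\Lambda^0$ be its part of degree zero. On each $X_i$ there is an ample divisor $N_i$ which is the push-forward of a combination of the chosen divisors. Its transform on $F$ has class in $\Lambda_\R$, and after rescaling this class has degree one.

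Translation by $\xi\in\Lambda^0$ adds $\xi$ to a class of degree one. So these translations act cocompactly on the degree one slice of $\Lambda_\R$. Let $Y_i$ be the variety $X_i$, with its marking composed with a suitable translation. We can then assume that all the classes $N_i|_F$ lie in the relative interior of one rational simplex in this slice.

The divisors contracted by the maps $X'\bir Y_i$ lie over a fixed proper closed subset of $Z$, so they form a finite set. On an infinite set $I$ of indices, the $Y_i$ are therefore isomorphic in codimension one. Let $Y$ be one of them and put $\Theta=\Delta'_Y$. By Step 2, $(Y_i,\Theta_{Y_i})$ is isomorphic to $(X_i,\Delta_i)$, and
$$a(\nu,Y_i,\Theta_{Y_i})\ge a(\nu,X',\Delta').$$
By Lemma \ref{l-compare}(1), Setup $(\dagger)$ holds. Moreover $\Theta$ is tame.

Take a common resolution $W$ of $X'$ and $Y$, and let $M_0$ be the pull-back of a general very ample divisor on $Z$. The pull-back of $A_Z$ to $W$ pushes forward to a divisor on $Y$ which is at most $\Theta$. Hence $M_0$ is tame. The vertices of the simplex are ample on $F$. After blowing up $W$, we find effective free divisors $M_1,\dots,M_r$ whose restrictions to $F$ are positive multiples of these vertices. Proposition \ref{p-finite} now applies with $U_i=0$. It follows that $(X_i,\Delta_i)\cong(X_j,\Delta_j)$ for some $i<j$.

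\emph{Step 4}.
This is excluded by Batyrev's stringy invariant \cite{Bat}. Take a log resolution of a $\Q$-factorial projective klt pair, with simple normal crossing divisor $\sum E_b$ and log discrepancies $a_b$. Let $E_J^\circ$ be the open strata of this divisor, including $J=\emptyset$, and let $P(E_J^\circ;t)$ be their virtual Poincar\'e polynomials. For $t>1$, the sum
$$\sum_JP(E_J^\circ;t)\prod_{b\in J}\frac{t^2-1}{t^{2a_b}-1}$$
depends only on the pair. This is proved in \cite{Bat} for rational boundaries, and it follows for real ones by continuity.

We compute the sums for $(X_i,\Delta_i)$ and $(X_j,\Delta_j)$ on a common log resolution of the LMMP $X_i\bir X_j$. In passing from $X_i$ to $X_j$, no $a_b$ decreases and at least one increases. For $t\gg0$, the number $P(E_J^\circ;t)$ is positive for every non-empty stratum. So the sum for $(X_j,\Delta_j)$ is strictly smaller, which contradicts $(X_i,\Delta_i)\cong(X_j,\Delta_j)$.
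\end{proof}

\end{document}
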